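\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Al}{\widehat{A^\lambda}}
\newcommand{\Ar}{\widehat{A^\rho}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\title{Homogenization with Singular Perturbations:\\ The Exact Order of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
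We determine the order of the $L^2$ error in periodic homogenization of the singularly perturbed elasticity operator $\kappa^2\Delta^2-\dv(A(x/\va)\na)$, with bounded measurable coefficients, in Lipschitz domains. The upper bound extends a theorem of Niu and Shen. It is matched by a lower bound in every domain and for every $A$ that is not divergence free. The main step shows that if the fourth-order term is kept in the effective equation, then the error for zero boundary data has the exact order $\va^3/(\va+\kappa)^2$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find the exact order of convergence in the homogenization of the Dirichlet problem
\begin{equation}\label{DP}
\mathcal L_\va(u_\va)=F\quad\text{in }\Omega,\qquad u_\va-G\in H^2_0(\Omega;\R^d),
\end{equation}
for the operator
\begin{equation}
\mathcal L_\va=\kappa^2\Delta^2-\dv(A(x/\va)\na),\qquad 0<\va,\kappa\le1 .
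\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, $F\in L^2(\Omega;\R^d)$ and $G\in H^2(\Omega;\R^d)$. The real measurable tensor $A=(a_{ij}^{\alpha\beta})$ is subject to the elasticity condition
\begin{equation}\label{econ}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad
\nu_1|\xi|^2\le A(y)\xi\cdot\xi\le\nu_2|\xi|^2\quad\text{for symmetric }\xi\in\R^{d\times d},
\end{equation}
where $\nu_1,\nu_2>0$, and to the periodicity condition
\begin{equation}\label{pcon}
A(y+k)=A(y)\quad\text{for }k\in\mathbb Z^d .
\end{equation}

The qualitative theory of \eqref{DP}, which is motivated by shear bands in elasticity, is due to Bensoussan, Lions and Papanicolaou \cite{BLP} and to Francfort and M\"uller \cite{FM}; see also \cite{NS,Tewary}. To recall it, let $Y=[0,1]^d$. For $0\le\lm<\infty$ and $\xi\in\R^{d\times d}$, let $\chi^\lm\xi$ be the 1-periodic solution with mean zero of
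\begin{equation}\label{cell}
\lm^2\Delta^2(\chi^\lm\xi)-\dv\big(A(\xi+\na\chi^\lm\xi)\big)=0,
\quad\text{and set}\quad \Al\xi=\int_YA(\xi+\na\chi^\lm\xi)\,dy .
\end{equation}
Put $\widehat{A^\infty}=\overline A=\int_YA$. If $\va,\kappa\to0$ and $\kappa/\va\to\rho\in[0,\infty]$, then $u_\va$ tends to the solution of
\begin{equation}\label{HP}
-\dv(\Ar\na u_0)=F\quad\text{in }\Omega,\qquad u_0-G\in H^1_0(\Omega;\R^d).
\end{equation}

Niu and Yuan \cite{NY} obtained the rate $O(\va)$ for $\kappa=\va$, and related operator estimates were given by Pastukhova \cite{P}. The general case was treated by Niu and Shen \cite[Theorem 1.1]{NS}. For $C^{1,1}$ domains they proved, with $\lm=\kappa/\va$, that
\begin{equation}\label{old}
\|u_\va-u_0\|_{L^2(\Omega)}\le C\big\{\|F\|_{L^2(\Omega)}+\|G\|_{H^2(\Omega)}\big\}
\begin{cases}
\kappa+\va+\lm^{-2}&\text{if }\rho=\infty,\\
\kappa+\va+\rho^{-2}|\lm^2-\rho^2|&\text{if }0<\rho<\infty,\\
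\kappa+\va+\lm^2&\text{if $\rho=0$ and $A$ is Lipschitz},
\end{cases}
\end{equation}
and they stated their belief that these rates are sharp. The Lipschitz condition on $A$, which also appears in the later work \cite{LM}, excludes composite materials.

Our main result removes both smoothness assumptions and supplies the matching lower bound. Define
\begin{equation}\label{Theta}
\Theta_\rho(\lm)=\frac{|1-(\lm/\rho)^2|}{1+\lm^2}\quad(0<\rho\le\infty),\qquad
\Theta_0(\lm)=\sup_{|h|\le\lm}\int_Y|\na\chi^0(y+h)-\na\chi^0(y)|^2\,dy,
\end{equation}
and
\[
\mathcal E(\va,\kappa)=\sup\big\{\|u_\va-u_0\|_{L^2(\Omega)}:\ \|F\|_{L^2(\Omega)}\le1,\ G=0\big\}.
\]
We write $\dv A=0$ if $\pa_ia_{ij}^{\alpha\beta}=0$ for all $j,\alpha,\beta$. This is the degenerate case in which $\chi^0$ vanishes.

\begin{theorem}\label{main-1}
Let $\Omega$ be a bounded Lipschitz domain, let $A$ satisfy \eqref{econ}--\eqref{pcon}, and let $\rho\in[0,\infty]$. Then for all $\va,\kappa\in(0,1]$ the solutions of \eqref{DP} and \eqref{HP} satisfy
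\begin{equation}\label{upper}
\|u_\va-u_0\|_{L^2(\Omega)}\le C\big\{\kappa+\va+\Theta_\rho(\kappa/\va)\big\}\big\{\|F\|_{L^2(\Omega)}+\|G\|_{H^2(\Omega)}\big\},
\end{equation}
where $C$ depends only on $d$, $\nu_1$, $\nu_2$ and $\Omega$. If $\dv A\ne0$, there is $c>0$, depending only on $A$, $\rho$ and $\Omega$, such that
\begin{equation}\label{lower}
\mathcal E(\va,\kappa)\ge c\big\{\kappa+\va+\Theta_\rho(\kappa/\va)\big\}\qquad\text{for all }\va,\kappa\in(0,c].
\end{equation}
\end{theorem}

If $\dv A\neq0$, then $\Theta_0(\lm)\ge c\lm^2$ for $\lm\le1$; see \eqref{fourier}. Thus all three rates in \eqref{old} are sharp, for each such $A$ and each domain. In particular, the three sources of error cannot cancel one another.

Theorem \ref{main-1} is deduced from a finer estimate for the intermediate problem
\begin{equation}\label{IP}
\kappa^2\Delta^2v_\va-\dv(\Al\na v_\va)=F\quad\text{in }\Omega,\qquad v_\va-G\in H^2_0(\Omega;\R^d),\qquad\lm=\kappa/\va .
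\end{equation}
This problem was introduced in \cite{NS} as a tool for interior regularity. The results of that paper give $\|u_\va-v_\va\|_{L^2(\Omega)}=O(\kappa+\va)$ in $C^{1,1}$ domains. In fact the error becomes smaller as $\kappa$ grows.

\begin{theorem}\label{main-2}
Let $\Omega$ be a bounded Lipschitz domain and let $A$ satisfy \eqref{econ}--\eqref{pcon}. Then for all $\va,\kappa\in(0,1]$,
\begin{equation}\label{fine}
\|u_\va-v_\va\|_{L^2(\Omega)}\le C\Big\{\frac{\va^3}{(\va+\kappa)^2}\|F\|_{L^2(\Omega)}+\frac{\va^2}{\va+\kappa}\|G\|_{H^2(\Omega)}\Big\},
\end{equation}
where $C$ depends only on $d$, $\nu_1$, $\nu_2$ and $\Omega$. If $\dv A\ne0$, there is $c>0$, depending only on $A$ and $\Omega$, such that for $0<\va\le c$ and $0<\kappa\le1$,
\begin{equation}\label{fine-lower}
\sup\big\{\|u_\va-v_\va\|_{L^2(\Omega)}:\ \|F\|_{L^2(\Omega)}\le1,\ G=0\big\}\ge\frac{c\,\va^3}{(\va+\kappa)^2}.
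\end{equation}
\end{theorem}

For instance, if $\kappa=\va^{1/2}$ and $G=0$, the error is $\va^2$ rather than $\va^{1/2}$. The coefficient of $\|G\|_{H^2(\Omega)}$ in \eqref{fine} cannot be improved either (Remark \ref{G-sharp}).

For $\kappa=0$, the rate $O(\va)$ in $C^{1,1}$ domains is proved by duality in \cite{Suslina,SZ}. In Lipschitz domains the estimates of \cite{KLS,Xu}, which allow boundary data in $H^1(\pa\Omega)$, lose a logarithm. We also argue by duality, but we must gain the factor $(1+\lm)^{-2}$ in every term. To this end we extend $\na v_\va$ by zero and smooth it with a Fourier cut-off, a device of Birman and Suslina \cite{BS}. The principal part of the error is then exactly a bilinear form with constant coefficients of size $(1+\lm)^{-2}$. Its first-order term is bounded by the theorem of Coifman, McIntosh and Meyer \cite{CMM}. The boundary layer is controlled, uniformly in $\kappa$, by adapting the translation method of Savar\'e \cite{Savare}.

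The next theorem describes how the rate for $\rho=0$ depends on the smoothness of $A$. All tensors in it satisfy \eqref{econ}--\eqref{pcon} for some $\nu_1,\nu_2$, and $\asymp$ denotes a two-sided bound.

\begin{theorem}\label{main-3}
The following statements hold as $\lm\to0$.
\begin{enumerate}
\item[\rm(i)] $\Theta_0(\lm)=O(\lm^2)$ if and only if $\chi^0\in H^2_{\rm loc}$. This holds for every $A\in W^{1,p}_{\rm loc}$ if and only if $p\ge d$ and $p>2$.
\item[\rm(ii)] If $A\in C^{0,s}$, $0<s<1$, then $\Theta_0(\lm)=O(\lm^{2s})$, and this order is attained.
\item[\rm(iii)] There are two-phase laminates with $\Theta_0(\lm)\asymp\lm$. For any positive function $\vartheta(\lm)\to0$ there is a continuous $A$ with $\limsup\Theta_0(\lm)/\vartheta(\lm)=\infty$.
\end{enumerate}
\end{theorem}

Hence the last line of \eqref{old} is false for general $A$. For the laminates in (iii) and $\kappa=\va^{3/2}$, the error has order $\va^{1/2}$, not $\va$.

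Finally, in the domains considered in \cite{NS} we also settle the degenerate case.

\begin{theorem}\label{main-4}
Let $\Omega$ be a bounded $C^{1,1}$ domain. Suppose that $A$ satisfies \eqref{econ}--\eqref{pcon} and $\dv A=0$. Then for small $\va$ and $\kappa$, $\mathcal E(\va,\kappa)\asymp\kappa+\va^2$ if $A$ is not constant, and $\mathcal E(\va,\kappa)\asymp\kappa$ if $A$ is constant. The implied constants depend only on $A$ and $\Omega$.
\end{theorem}

The only case in which we do not determine the order of $\mathcal E$ is that of a nonconstant divergence-free $A$ in a domain that is not $C^{1,1}$. There our proof gives only $\mathcal E\le C(\kappa+\va)$.

Section \ref{s2} contains the properties of the smoothing operator and the estimates for constant coefficients. In Section \ref{s3} we find the size of $\Al-\Ar$. Theorem \ref{main-2} is proved in Section \ref{s4}, Theorem \ref{main-1} in Section \ref{s5}, and the last two theorems in Section \ref{s6}.

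Repeated coordinate indices are summed. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^d)$, functions on $\Omega$ being extended by zero, and we use $\|\cdot\|$ also for operator norms on $L^2(\Omega)$. Moreover, $b^\va(x)=b(x/\va)$, $\tau_hf=f(\cdot+h)$, and
\[
\lm=\frac\kappa\va,\qquad\gamma=\frac1{1+\lm}=\frac{\va}{\va+\kappa},\qquad\|\psi\|_\kappa=\|\na\psi\|+\kappa\|\na^2\psi\|.
\]
Unless stated otherwise, constants depend only on $d,\nu_1,\nu_2$ and $\Omega$.

\section{Preliminaries}\label{s2}

Let $\Omega_t=\{x\in\Omega:\dist(x,\pa\Omega)<t\}$. Fix $\theta_t\in C_0^\infty(\Omega)$ with $0\le\theta_t\le1$, $\theta_t=0$ on $\Omega_t$, $\theta_t=1$ on $\Omega\setminus\Omega_{2t}$, and $|\na^j\theta_t|\le C_jt^{-j}$. We use two standard inequalities for Lipschitz domains:
\begin{align}
\|\psi\|_{L^2(\Omega_t)}&\le Ct\|\na\psi\|_{L^2(\Omega_{Ct})}&&\text{for }\psi\in H^1_0(\Omega),\label{poin}\\
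\|\psi\|_{L^2(\{\dist(x,\pa\Omega)\le t\})}&\le Ct^{1/2}\|\psi\|_{H^1(\R^d)}&&\text{for }\psi\in H^1(\R^d).\label{trace}
\end{align}

\subsection{The smoothing operator}

Fix a radial $\sigma\in C_0^\infty(B(0,1))$ with $0\le\sigma\le1$ and $\sigma=1$ on $B(0,1/2)$. Let $S_t=\sigma(tD)$, where $D=-i\na$. Since $S_t$ is a convolution with a dilated Schwartz function of integral one,
\begin{equation}\label{besov}
\|f-S_tf\|+t\|\na S_tf\|\le Ct^{1/2}[f],\qquad\text{where }[f]=\sup_{h\ne0}|h|^{-1/2}\|\tau_hf-f\|.
\end{equation}
The same bound holds for a compactly supported mollifier. By Plancherel's theorem,
\begin{equation}\label{high}
\va^{-1}\|\psi-S_\va\psi\|+\|\na(\psi-S_\va\psi)\|\le C\gamma\|\psi\|_\kappa\qquad\text{for }\psi\in H^2(\R^d).
\end{equation}
We call $p\in L^2(\R^d)$ \emph{slow} if its Fourier transform is supported in $\{|\zeta|\le1/\va\}$. In that case $\|\na p\|\le\va^{-1}\|p\|$.

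\begin{lemma}\label{slow}
If $b\in L^1(Y)$ is 1-periodic and $p,q$ are slow, then $\int b^\va pq=\int_Yb\,\int pq$. Consequently, for $b\in L^2(Y)$ we have $\|b^\va p\|=\|b\|_{L^2(Y)}\|p\|$, and $S_\va(b^\va p)=0$ if $\int_Yb=0$.
\end{lemma}

\begin{proof}
The Fourier transform of $pq\in L^1$ vanishes at $2\pi k/\va$ for $k\in\mathbb Z^d\setminus\{0\}$. Hence $\va^d\sum_k(pq)(x+\va k)=\int pq$ for a.e.\ $x$. Applied to $p^2$ and $q^2$, this shows that $b^\va pq\in L^1$. Now multiply the identity by $b^\va$ and integrate over $\va Y$.
\end{proof}

Localization near the boundary will be measured with the weight
\[
w(x)=1+\va^{-1}\dist(x,\R^d\setminus\Omega).
\]

\begin{lemma}\label{weight}
Let $|j|\le2$. If $|\na^nm(\zeta)|\le C_n(1+|\zeta|)^{-n}$ for all $n\ge0$, then
\begin{equation}\label{w1}
\|w^jm(\va D)f\|\le C\|w^jf\|,
\end{equation}
with $C$ depending on $d$ and finitely many $C_n$. If $b\in L^2(Y)$ is 1-periodic and $0\le n\le2$, then
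\begin{equation}\label{w2}
\|w^jb^\va\na^nS_\va f\|\le C\va^{-n}\|b\|_{L^2(Y)}\|w^jf\|.
\end{equation}
\end{lemma}

\begin{proof}
Rescale to $\va=1$. We use only that $w(x)\le w(y)(1+|x-y|)$. On $\{|x|>1\}$ the kernel of $m(D)$ is a rapidly decreasing function, so this part of the operator is bounded, with or without the weight, by Young's inequality. The remaining part is therefore bounded on $L^2$, and it enlarges supports by at most $1$. Decomposing $f$ over unit cubes gives \eqref{w1}. Next, by the Cauchy inequality,
\[
|w^j\na^nS_1f|^2(x)\le C\int(1+|x-y|)^{-d-1}|w^jf|^2(y)\,dy .
\]
Multiplying by $|b(x)|^2$ and integrating in $x$ gives \eqref{w2}.
\end{proof}

\subsection{Singular perturbations in Lipschitz domains}

For a tensor $M=M(x)$ satisfying \eqref{econ}, set
\[
a_M(\phi,\psi)=\int\big\{\kappa^2\Delta\phi\cdot\Delta\psi+M\na\phi\cdot\na\psi\big\}\,dx .
\]
By the first Korn inequality, $a_M(\psi,\psi)\asymp\|\psi\|_\kappa^2$ on $H^2(\R^d;\R^d)$. Let $R^M_\kappa F\in H_0^2(\Omega;\R^d)$ be the solution of $\kappa^2\Delta^2v-\dv(M\na v)=F$, and let $R_0^MF\in H^1_0(\Omega;\R^d)$ be the solution for $\kappa=0$. These operators are self-adjoint on $L^2(\Omega;\R^d)$. In this section we omit the superscript $M$.

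\begin{lemma}\label{layer}
Let $M$ be constant, $0\le\kappa\le1$ and $v=R_\kappa F$. Then $\|v\|_\kappa+[\na v]\le C\|F\|$, and
\begin{equation}\label{layer-0}
\int_{\Omega_t}|\na v|^2\le\frac{Ct^3}{(t+\kappa)^2}\|F\|^2\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $\|v\|_\kappa$ is the energy estimate. For the rest we follow the method of \cite{Savare}. Choose finitely many balls $B$, each either compactly contained in $\Omega$ together with $2B$ or centered on $\pa\Omega$, such that the balls $\frac12B$ cover $\overline\Omega$. If they are small, each has an open truncated cone $\Gamma$ with vertex $0$ such that $x+h\notin\overline\Omega$ whenever $x\in2B\setminus\Omega$ and $h\in\Gamma$. Take $\varphi\in C_0^\infty(2B)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B$. For $h\in\Gamma$, the function $\psi=\varphi(\tau_hv-v)$ is an admissible test function, so
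\begin{equation}\label{sav}
a_M(\psi,\psi)=a_M(v+\psi,v+\psi)-a_M(v,v)-2\langle F,\psi\rangle .
\end{equation}

Put $Z=(\na v,\kappa\na^2v)$. The corresponding pair for $v+\psi$ equals $\varphi\tau_hZ+(1-\varphi)Z$, up to an error of norm at most $C|h|\|v\|_\kappa$. The integrand $W$ of $a_M(v,v)$ is a nonnegative quadratic form in $Z$ with constant coefficients. By convexity,
\[
a_M(v+\psi,v+\psi)-a_M(v,v)\le\int\varphi(\tau_hW-W)+C|h|\|v\|_\kappa^2\le C|h|\|v\|^2_\kappa,
\]
where the last step moves the translation onto $\varphi$. Also $\|\psi\|\le|h|\|\na v\|$. Thus \eqref{sav} gives
\begin{equation}\label{sav2}
\int_B|\tau_hZ-Z|^2\le C|h|\|F\|^2\qquad\text{for }h\in\Gamma .
\end{equation}

Every small $h$ can be written as $h_1-h_2$ with $h_i\in\Gamma$ and $|h_i|\le C|h|$. So \eqref{sav2} holds on $\frac12B$ for all small $h$, and $[\na v]\le C\|F\|$. For a boundary ball and small $t$, take $h$ on the axis of $\Gamma$ with $|h|=C_0t$ and $C_0$ large. Then $\tau_hZ=0$ on $B\cap\Omega_t$. It follows that
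\[
\int_{\Omega_t}\big(|\na v|^2+\kappa^2|\na^2v|^2\big)\le Ct\|F\|^2 ;
\]
for $t$ not small this is the energy estimate. This proves \eqref{layer-0} for $t\ge\kappa$. For $t<\kappa$, apply in addition \eqref{poin} to $\na v\in H^1_0(\Omega)$.
\end{proof}

\begin{lemma}\label{sing}
Let $0<\kappa\le1$. If $M$ is constant, then
\begin{equation}\label{sing-1}
\|R_\kappa-R_0\|\le C\kappa,\qquad\|\na(R_\kappa-R_0)F\|+\kappa\|\na^2R_\kappa F\|\le C\kappa^{1/2}\|F\|.
\end{equation}
For every measurable $M$ satisfying \eqref{econ}, $\|R_\kappa-R_0\|\ge c\kappa$ if $\kappa\le c$.
\end{lemma}

\begin{proof}
Let $v_0=R_0F$. For any $M$,
\begin{equation}\label{var}
\langle(R_0-R_\kappa)F,F\rangle=\min_{\psi\in H_0^2(\Omega)}\Big\{\int M\na(\psi-v_0)\cdot\na(\psi-v_0)+\kappa^2\|\Delta\psi\|^2\Big\},
\end{equation}
and the minimizer is $R_\kappa F$. Indeed, the expression in braces is $a_M(\psi,\psi)-2\langle F,\psi\rangle+\langle F,v_0\rangle$.

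Suppose $M$ is constant. Let $J$ be a standard mollifier supported in $B(0,\kappa/2)$ and take
\[
\psi=J*(\theta_\kappa v_0)=J*v_0-J*((1-\theta_\kappa)v_0).
\]
By \eqref{poin} and Lemma \ref{layer} for $v_0$, we have $\|\na((1-\theta_\kappa)v_0)\|\le C\kappa^{1/2}\|F\|$ and $[\na v_0]\le C\|F\|$. With \eqref{besov}, this gives $\|\na(\psi-v_0)\|+\kappa\|\na^2\psi\|\le C\kappa^{1/2}\|F\|$. So the minimum in \eqref{var} lies between $0$ and $C\kappa\|F\|^2$, which yields both parts of \eqref{sing-1}.

For the lower bound let $F$ be the constant vector $e_1$ and $v=R_\kappa F$. Test the equation with $\theta_\kappa e_1$ and apply \eqref{poin} to $\na v$. For small $\kappa$,
\[
\tfrac12|\Omega|\le a_M(v,\theta_\kappa e_1)\le C\kappa^{1/2}\|\Delta v\|+C\kappa^{-1/2}\|\na v\|_{L^2(\Omega_{2\kappa})}\le C\kappa^{1/2}\|\Delta v\|.
\]
Hence the minimum in \eqref{var} is at least $\kappa^2\|\Delta v\|^2\ge c\kappa$.
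\end{proof}

For the rest of this section $M$ is constant, and $v$ solves $\kappa^2\Delta^2v-\dv(M\na v)=F$ with $v-G\in H^2_0(\Omega;\R^d)$. We set
\begin{equation}\label{NP}
f=\mathbf 1_\Omega\na v,\qquad N=\|F\|+\|G\|_{H^2(\Omega)},\qquad P=\va^{1/2}\big\{\gamma\|F\|+\|G\|_{H^2(\Omega)}\big\}.
\end{equation}
Note that $\va^{1/2}\gamma N\le P$.

\begin{lemma}\label{data}
We have $\|f\|+[f]\le CN$ and $\|w^{-2}f\|\le CP$. If $-\dv(M\na v_0)=F$ and $v_0-G\in H_0^1(\Omega;\R^d)$, then $\|v-v_0\|\le C\kappa N$.
\end{lemma}

\begin{proof}
Let $G_1\in H^2_0$ satisfy $a_M(G_1,\psi)=-\kappa^2\int_\Omega\Delta G\cdot\Delta\psi$ for all $\psi\in H_0^2$. Then $\|G_1\|_\kappa\le C\kappa\|G\|_{H^2(\Omega)}$. With $F'=F+\dv(M\na G)$ and $G'=G+G_1$,
\begin{equation}\label{split}
v=R_\kappa F'+G',\qquad\|F'\|\le CN,\qquad\|G'\|_{H^2(\Omega)}\le C\|G\|_{H^2(\Omega)} .
\end{equation}
Since $v-v_0=(R_\kappa-R_0)F'+G_1$, the last assertion follows from \eqref{sing-1}.

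Extend $\na G'$ to $H\in H^1(\R^d)$. The identity
\[
\tau_h(\mathbf 1_\Omega H)-\mathbf 1_\Omega H=(\tau_h\mathbf 1_\Omega)(\tau_hH-H)+(\tau_h\mathbf 1_\Omega-\mathbf 1_\Omega)H
\]
and \eqref{trace} give $[\mathbf 1_\Omega H]\le C\|G\|_{H^2(\Omega)}$. Together with Lemma \ref{layer}, this proves the first assertion. Finally, by \eqref{layer-0} and \eqref{trace},
\[
\|w^{-2}f\|^2\le C\sum_{j\ge0}2^{-4j}\int_{\Omega_{2^j\va}}|f|^2\le C\sum_{j\ge0}2^{-4j}\big\{2^{3j}\va\gamma^2N^2+2^j\va\|G\|^2_{H^2(\Omega)}\big\}\le CP^2.\qedhere
\]
\end{proof}

The next lemma says that the high frequencies of $f$ are either very small or concentrated near $\pa\Omega$. We denote by $M(\zeta)=(M_{ij}^{\alpha\beta}\zeta_i\zeta_j)$ the symbol of $-\dv(M\na)$. By \eqref{econ}, $M(\zeta)\ge c|\zeta|^2$.

\begin{lemma}\label{freq}
One can write $f-S_\va f=f_1+f_2$ with $\|f_1\|\le C\va\gamma^2\|F\|$ and $\|w^2f_2\|\le CP$.
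\end{lemma}

\begin{proof}
Let $\mathcal M=\kappa^2\Delta^2-\dv(M\na)$, $\theta=\theta_\va$ and $q=\mathbf 1_\Omega\pa_iv$. Then $\mathcal Mq=\pa_iF$ in $\Omega$, and $\|q\|_{L^2(\Omega_{2\va})}\le CP$ by Lemma \ref{data}. Writing the commutator of $\mathcal M$ and $\theta$ in divergence form, we get in $\R^d$
\begin{equation}\label{comm}
\va^2\mathcal M(\theta q)=\va\big\{\va\pa_i(\theta F)-\va F\pa_i\theta\big\}+\sum_{|\alpha|\le1}(\va\pa)^\alpha(c_\alpha q)+\lm^2\sum_{|\alpha|\le3}(\va\pa)^\alpha(c'_\alpha q),
\end{equation}
where $|c_\alpha|+|c_\alpha'|\le C\mathbf 1_{\Omega_{2\va}}$. Let $m(\zeta)=(1-\sigma(\zeta))(\lm^2|\zeta|^4I+M(\zeta))^{-1}$. Then
\[
q-S_\va q=m(\va D)\,\va^2\mathcal M(\theta q)+(I-S_\va)((1-\theta)q).
\]
The symbol $m$ vanishes for $|\zeta|<1/2$, and $|\na^nm|\le C_n|\zeta|^{-n}(\lm^2|\zeta|^4+|\zeta|^2)^{-1}$. In particular $(1+|\zeta|)|m|\le C\gamma^2$. So the first term on the right of \eqref{comm} contributes a function of norm at most $C\va\gamma^2\|F\|$, which we put into $f_1$.

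Each remaining term is a multiplier, satisfying the hypothesis of Lemma \ref{weight} uniformly in $\lm$, applied to a function bounded by $C|q|\mathbf 1_{\Omega_{2\va}}$. Since $w\le3$ on $\Omega_{2\va}$, the bound for $f_2$ follows from \eqref{w1}.
\end{proof}

\subsection{A bilinear estimate}

We need the following form of the Coifman--McIntosh--Meyer theorem \cite{CMM}; see also \cite[Section 1]{MT}. If $K$ is odd, smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $1-d$, then the operators on $L^2(\pa\Omega)$ with kernels $K(x-y)\mathbf 1_{\{|x-y|>t\}}$ are bounded uniformly in $t>0$. The bound depends only on $\Omega$ and on finitely many derivatives of $K$ on the unit sphere.

\begin{lemma}\label{bilinear}
Let $\wt F\in L^2(\Omega;\R^d)$. Let $p$ be a component of $S_\va f$, and $\wt p$ a component of $S_\va\na R_\kappa\wt F$. Then
\[
|\langle p,\pa_k\wt p\,\rangle|\le CN\|\wt F\|\qquad\text{for }1\le k\le d .
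\]
\end{lemma}

\begin{proof}
Assume $N=\|\wt F\|=1$. We treat the two parts of $v$ in \eqref{split} separately.

\emph{Step 1: the part $G'$.} Let $H$ be a component of $\na G'$ and $q=S_\va\wt p$. By \eqref{w1} and Lemma \ref{data}, the norms of $q$ and $\va\na q$ in $L^2(\Omega_{2\va})$ are at most $C\va^{1/2}$. By \eqref{trace}, the same is true of $H$. Hence
\[
\langle S_\va(\mathbf 1_\Omega H),\pa_k\wt p\,\rangle=\int_\Omega(1-\theta_\va)H\pa_kq-\int_\Omega(\theta_\va\pa_kH+H\pa_k\theta_\va)q
\]
is bounded by $C$. We may therefore assume that $v=R_\kappa F$.

\emph{Step 2: reduction to $\kappa=0$.} Let $t=\va+\kappa$, and let $p_0,\wt p_0$ be the corresponding components of $S_t\na R_0F$ and $S_t\na R_0\wt F$. By \eqref{besov}, Lemma \ref{layer} and \eqref{sing-1},
\[
\|p-p_0\|\le Ct^{1/2},\qquad\|\na p_0\|\le Ct^{-1/2},\qquad\|\na p\|\le C\min(\va^{-1/2},\kappa^{-1/2})\le Ct^{-1/2},
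\]
and likewise for $\wt p,\wt p_0$. Thus
$\langle p,\pa_k\wt p\,\rangle-\langle p_0,\pa_k\wt p_0\rangle=\langle p-p_0,\pa_k\wt p\,\rangle-\langle\pa_kp_0,\wt p-\wt p_0\rangle$
is bounded by $C$.

\emph{Step 3: a singular integral on $\pa\Omega$.} Let $v_0=R_0F$. For $\psi\in C_0^\infty(\R^d;\R^d)$ and $s>0$,
\[
\int_\Omega(M\na v_0\cdot\na\psi-F\cdot\psi)=\int_\Omega\big(M\na v_0\cdot\na((1-\theta_s)\psi)-(1-\theta_s)F\cdot\psi\big).
\]
Let $s\to0$. Since $\|\na v_0\|_{L^2(\Omega_{2s})}\le Cs^{1/2}$, we find that the left side is bounded by $C\|\psi\|_{L^2(\pa\Omega)}$. So in $\R^d$ the distribution $\Lambda=-\dv(M\na v_0)$ is the sum of $\mathbf 1_\Omega F\,dx$ and a measure on $\pa\Omega$ with density $\mu$, where $\|\mu\|_{L^2(\pa\Omega)}\le C$. Define $\wt\Lambda$ and $\wt\mu$ in the same way.

As $\widehat{v_0}=M(\zeta)^{-1}\widehat\Lambda$, Plancherel's theorem gives
\[
\langle p_0,\pa_k\wt p_0\rangle=\iint K_t(x-y)\,d\Lambda(y)\cdot d\wt\Lambda(x),\qquad\widehat{K_t}(\zeta)=m(\zeta)\sigma(t\zeta)^2 .
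\]
Each entry of $m$ is a cubic monomial times two entries of $M(\zeta)^{-1}$, so $m$ is odd and homogeneous of degree $-1$. Its inverse Fourier transform $K$ is odd, smooth away from $0$ and homogeneous of degree $1-d$, with bounds uniform in $M$. Since $K_t$ is the convolution of $K$ with a Schwartz approximate identity at scale $t$,
\[
|K_t(x)|\le C|x|^{1-d},\qquad|K_t(x)-K(x)\mathbf 1_{\{|x|>t\}}|\le Ct(t+|x|)^{-d}.
\]
The integral of $t(t+|x-y|)^{-d}$ over $y\in\pa\Omega$ is bounded. Hence the term containing both $\mu$ and $\wt\mu$ is bounded by Schur's test and the theorem quoted above. The term containing $F$ and $\wt F$ is bounded by Young's inequality. For a mixed term, the Cauchy inequality gives
\[
\Big(\int_\Omega\int_{\pa\Omega}\frac{|\wt F(x)||\mu(y)|}{|x-y|^{d-1}}\Big)^2\le\int_\Omega\int_{\pa\Omega}\frac{|\wt F(x)|^2}{|x-y|^{d-3/2}}\cdot\int_\Omega\int_{\pa\Omega}\frac{|\mu(y)|^2}{|x-y|^{d-1/2}}\le C .\qedhere
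\]
\end{proof}

\section{Correctors and effective matrices}\label{s3}

Let $\mathcal H$ be the space of 1-periodic $H^1$ vector fields with mean zero, with the inner product $(\phi,\psi)=\int_YA\na\phi\cdot\na\psi$. By Korn's inequality its norm is equivalent to the $H^1(Y)$ norm. The subspace $\mathcal H\cap H^2_{\rm loc}$ is dense and compactly embedded. So $\mathcal H$ has an orthonormal basis $\{\Psi_n\}$ with
\[
\int_Y\Delta\Psi_n\cdot\Delta\psi=s_n(\Psi_n,\psi)\quad\text{for all }\psi\in\mathcal H\cap H^2_{\rm loc},\qquad s_n\ge4\pi^2/\nu_2 .
\]
Write $\chi^0\xi=\sum_nc_n(\xi)\Psi_n$. Since $\int_YA\xi\cdot\na\psi=-(\chi^0\xi,\psi)$, the cell problem \eqref{cell} gives
\begin{equation}\label{spec}
\chi^\lm\xi=\sum_n\frac{c_n(\xi)}{1+\lm^2s_n}\Psi_n,\qquad\Al\xi\cdot\xi'=\overline A\xi\cdot\xi'-\sum_n\frac{c_n(\xi)c_n(\xi')}{1+\lm^2s_n}.
\end{equation}
In particular, as in \cite[Section 3]{NS},
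\begin{equation}\label{chi}
\|\chi^\lm\|_{H^1(Y)}\le C\gamma^2,\qquad\lm\|\chi^\lm\|_{H^2(Y)}\le C\gamma .
\end{equation}
By \cite[Lemma 3.1]{NS}, $\Al$ satisfies \eqref{econ} with the same $\nu_1,\nu_2$. By \eqref{spec} and continuity, this includes $\lm=0$ and $\lm=\infty$.

\begin{lemma}\label{matrix}
Let $0<\lm<\infty$ and $0\le\rho\le\infty$. The tensor $\mathcal D=\Al-\Ar$ is semidefinite on $\R^{d\times d}$, and $|\mathcal D|\le C\Theta_\rho(\lm)$. If $\dv A\ne0$, then
\begin{equation}\label{mat-low}
|\mathcal D|\ge c(A,\rho)\,\Theta_\rho(\lm)\qquad\text{and}\qquad\|\chi^\lm\|_{L^2(Y)}\ge c(A)\,\gamma^2 .
\end{equation}
\end{lemma}

\begin{proof}
Semidefiniteness is clear from \eqref{spec}, and it implies $|\mathcal D|\asymp|\tr\mathcal D|$. Let $m_n$ be the sum of $c_n(\xi)^2$ over an orthonormal basis of matrices $\xi$. Then $\sum m_n\le C$, and some $m_n$ is positive if $\dv A\ne0$. For $0<\rho\le\infty$,
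\[
|\tr\mathcal D|=\Theta_\rho(\lm)\sum_nm_n\,\frac{1+\lm^2}{1+\lm^2s_n}\cdot\frac{s_n}{\rho^{-2}+s_n}.
\]
The first fraction lies between $\min(1,s_n^{-1})$ and $C$. This gives both bounds for $\mathcal D$.

For $\rho=0$, \eqref{spec} shows that
\[
\mathcal D\xi\cdot\xi=\sum_n\frac{\lm^2s_n\,c_n(\xi)^2}{1+\lm^2s_n}=\min_{\psi\in\mathcal H\cap H^2_{\rm loc}}\big\{\|\psi-\chi^0\xi\|_{\mathcal H}^2+\lm^2\|\Delta\psi\|^2_{L^2(Y)}\big\}.
\]
Replace the norm of $\mathcal H$ by the equivalent norm $\|\na\cdot\|_{L^2(Y)}$ and minimize over each Fourier mode. If $g_k$ are the Fourier coefficients of $\na\chi^0$, we obtain
\begin{equation}\label{fourier}
|\mathcal D|\asymp\sum_{k\in\mathbb Z^d}\min(1,\lm^2|k|^2)|g_k|^2\asymp\Theta_0(\lm).
\end{equation}
The second equivalence is the classical one between a $K$-functional and a modulus of continuity. It holds because $|e^{2\pi ik\cdot h}-1|^2\le C\min(1,\lm^2|k|^2)$ for $|h|\le\lm$, while its average over $|h|\le\lm$ is at least $c\min(1,\lm^2|k|^2)$.

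Finally, suppose $\chi^0\xi\ne0$. By \eqref{spec} and dominated convergence, $\lm\mapsto(1+\lm^2)\chi^\lm\xi$ extends to a continuous map $[0,\infty]\to\mathcal H$ that never vanishes. Its $L^2(Y)$ norm therefore has a positive minimum.
\end{proof}

\section{Approximation}\label{s4}

In this section we prove Theorem \ref{main-2}. We apply Section \ref{s2} with $M=\Al$ and $v=v_\va$, keep the notation \eqref{NP}, and set
\[
a=a_{A^\va},\qquad b=A-\Al,\qquad g=S_\va f,\qquad\phi=\va(\chi^\lm)^\va g .
\]
The functions $g$ and $\phi$ are defined on all of $\R^d$. By \eqref{besov} and Lemmas \ref{data} and \ref{freq},
\begin{equation}\label{g}
\|\na g\|\le C\va^{-1/2}N,\qquad\|f-g\|\le CP .
\end{equation}
By \eqref{w2} and \eqref{chi}, for $j=0$ and $j=-2$,
\begin{equation}\label{phi}
\va^{-1}\|w^j\phi\|+\|w^j\na\phi\|\le C\gamma^2\|w^jf\|,\qquad\kappa\|w^j\na^2\phi\|\le C\gamma\|w^jf\|.
\end{equation}
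For $\psi\in H^2(\R^d;\R^d)$, define
\[
\ell(\psi)=\langle b^\va f,\na\psi\rangle,\qquad r(\psi)=\ell(\psi)+a(\phi,\psi).
\]
Let $z=u_\va-v_\va$ and $\omega=z-\phi$. Equations \eqref{DP} and \eqref{IP} give
\begin{equation}\label{eq-z}
a(z,\psi)=-\ell(\psi)\quad\text{and}\quad a(\omega,\psi)=-r(\psi)\qquad\text{for }\psi\in H_0^2(\Omega;\R^d).
\end{equation}

\begin{lemma}\label{energy}
Let $\phi_*=(1-\theta_\va)\phi$. Then $|r(\psi)|\le CP\|\psi\|_\kappa$ for all $\psi\in H^2(\R^d;\R^d)$, and
\[
\|\phi_*\|_\kappa+\|\omega\|_\kappa\le CP .
\]
\end{lemma}

\begin{proof}
In view of \eqref{g}, the bound for $r$ follows from
\begin{equation}\label{resid}
|\langle b^\va g,\na\psi\rangle+a(\phi,\psi)|\le C\va\gamma\|\na g\|\|\psi\|_\kappa .
\end{equation}
To prove \eqref{resid} we may assume that $\psi\in C_0^\infty$ and $g=p\xi$, where $p$ is a slow scalar function and $|\xi|=1$. Let $X=\va(\chi^\lm\xi)^\va$ and $q=A(\xi+\na\chi^\lm\xi)-\Al\xi$, so that $\phi=pX$. By \eqref{cell},
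\[
\int\big\{\kappa^2\Delta X\cdot\Delta(p\psi)+q^\va\cdot\na(p\psi)\big\}=0 .
\]
Subtracting this identity, we find that the expression in \eqref{resid} equals
\begin{align*}
&\int A^\va(X\otimes\na p)\cdot\na\psi+\kappa^2\int(2\pa_ip\,\pa_iX+X\Delta p)\cdot\Delta\psi\\
&\qquad-\int q^\va\cdot(\psi\otimes\na p)-\va\int(\lm^2\Delta\chi^\lm\xi)^\va\cdot(2\pa_ip\,\pa_i\psi+\psi\Delta p).
\end{align*}
By Lemma \ref{slow} and \eqref{chi}, the first line is bounded by $C(\va+\kappa)\gamma^2\|\na p\|\|\psi\|_\kappa$, and $(\va+\kappa)\gamma^2=\va\gamma$. The functions $q$ and $\lm^2\Delta\chi^\lm\xi$ have mean zero and are bounded in $L^2(Y)$. So Lemma \ref{slow} allows us to replace $\psi$ by $\psi-S_\va\psi$ in the second line. Now \eqref{high} gives \eqref{resid}.

Since $w\le3$ on the support of $1-\theta_\va$ and $\lm\gamma\le1$, \eqref{phi} gives $\|\phi_*\|_\kappa\le C\gamma\|w^{-2}f\|\le CP$. Finally, $\psi=\omega+\phi_*=z-\theta_\va\phi$ belongs to $H_0^2(\Omega;\R^d)$. By \eqref{eq-z}, $a(\psi,\psi)=-r(\psi)+a(\phi_*,\psi)\le CP\|\psi\|_\kappa$, which gives the bound for $\omega$.
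\end{proof}

Let $\wt F\in L^2(\Omega;\R^d)$. A tilde will mark the objects associated with the data $(\wt F,0)$. Thus $\wt P=\va^{1/2}\gamma\|\wt F\|$ and
\begin{equation}\label{PP}
\va\gamma^2N\|\wt F\|\le P\wt P .
\end{equation}

\begin{lemma}\label{form}
Let $Q=\langle b^\va g,\wt g\rangle+\langle b^\va g,\na\wt\phi\rangle+\langle b^\va\wt g,\na\phi\rangle+a(\phi,\wt\phi)$. Then $|Q|\le CP\wt P$.
\end{lemma}

\begin{proof}
Expand the derivatives of $\phi$ and $\wt\phi$ and apply Lemma \ref{slow}. This gives the exact formula
\[
Q=\sum_{|\alpha|,|\beta|\le2}\va^{|\alpha|+|\beta|}\langle Q_{\alpha\beta}\pa^\alpha g,\pa^\beta\wt g\rangle
\]
with constant tensors $Q_{\alpha\beta}$. The term without derivatives is given by
\begin{align*}
Q_{00}\xi\cdot\xi'&=\int_Y\big(A(\xi+\na\chi^\lm\xi)-\Al\xi\big)\cdot\xi'\\
&\quad+\int_Y\big\{A(\xi+\na\chi^\lm\xi)\cdot\na\chi^\lm\xi'+\lm^2\Delta\chi^\lm\xi\cdot\Delta\chi^\lm\xi'\big\},
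\end{align*}
and both integrals vanish by \eqref{cell}. Every other $Q_{\alpha\beta}$ contains a corrector, so by \eqref{chi},
\[
|Q_{\alpha\beta}|\le C\big\{\|\chi^\lm\|_{H^1(Y)}+\|\chi^\lm\|^2_{H^1(Y)}+\lm^2\|\chi^\lm\|^2_{H^2(Y)}\big\}\le C\gamma^2 .
\]
By Lemma \ref{bilinear}, the terms with $|\alpha|+|\beta|=1$ are at most $C\va\gamma^2N\|\wt F\|$. Since $g$ and $\wt g$ are slow, Plancherel's theorem and \eqref{g} bound the terms with $|\alpha|+|\beta|\ge2$ by
$C\va^2\gamma^2\|\na g\|\|\na\wt g\|\le C\va\gamma^2N\|\wt F\|$. We conclude by \eqref{PP}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main-2}}]
Since $\wt u_\va=\wt v_\va+\wt\phi+\wt\omega\in H^2_0(\Omega;\R^d)$, \eqref{eq-z} gives
\[
-\langle z,\wt F\rangle=-a(z,\wt u_\va)=\ell(\wt v_\va)+\ell(\wt\phi)+r(\wt\omega)-a(\phi,\wt\omega).
\]
Also $\phi-\phi_*\in H_0^2(\Omega;\R^d)$, so $a(\phi,\wt\omega)=-\wt r(\phi-\phi_*)+a(\phi_*,\wt\omega)$. Therefore
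\[
-\langle z,\wt F\rangle=\big\{\ell(\wt v_\va)+\ell(\wt\phi)+\wt r(\phi)\big\}+\big\{r(\wt\omega)-\wt r(\phi_*)-a(\phi_*,\wt\omega)\big\}=J_1+J_2 .
\]
By Lemma \ref{energy}, $|J_2|\le CP\wt P$. By the symmetry of $b$,
\[
J_1=Q+\langle b^\va(f-g),\wt f+\na\wt\phi\rangle+\langle b^\va(\wt f-\wt g),g+\na\phi\rangle .
\]
We split $f-g$ and $\wt f-\wt g$ by Lemma \ref{freq}. Using \eqref{w1}, \eqref{phi} and Lemma \ref{data}, we get
\begin{align*}
|J_1-Q|&\le C\big\{\|f_1\|\|\wt f\|+\|w^2f_2\|\|w^{-2}\wt f\|+\|\wt f_1\|\|f\|+\|w^2\wt f_2\|\|w^{-2}f\|\big\}\\
&\le C\va\gamma^2N\|\wt F\|+CP\wt P .
\end{align*}
With Lemma \ref{form} and \eqref{PP}, this shows that $|\langle z,\wt F\rangle|\le CP\wt P$. Hence $\|z\|\le C\va^{1/2}\gamma P$, which is \eqref{fine}.

Now suppose $\dv A\ne0$, and let constants depend on $A$. Fix a nonzero $\varphi\in C_0^\infty(\Omega)$ that is radial about some point. For $1\le j\le d$, put
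\begin{equation}\label{test}
\psi_j=\varphi e_j,\qquad F_j=\kappa^2\Delta^2\psi_j-\dv(\Al\na\psi_j).
\end{equation}
By radial symmetry, every quadratic form $T$ on $\R^{d\times d}$ satisfies
\begin{equation}\label{radial}
\sum_j\int T(\na\psi_j)\,dx=d^{-1}\|\na\varphi\|^2\tr T,
\end{equation}
and the same holds with $S_\va\varphi$ in place of $\varphi$.

For the data $(F_j,0)$ we have $\|F_j\|\le C$ and $v_\va=\psi_j$. Let $\phi_j$ be the corresponding function $\phi$. By Lemma \ref{slow}, \eqref{radial} and \eqref{mat-low}, $S_\va\phi_j=0$ and, for small $\va$,
\[
\sum_j\|\phi_j\|^2=d^{-1}\va^2\|\na S_\va\varphi\|^2\|\chi^\lm\|^2_{L^2(Y)}\ge c\va^2\gamma^4 .
\]
On the other hand, $\|(I-S_\va)\omega\|\le C\va\gamma\|\omega\|_\kappa\le C\va^{3/2}\gamma^2$ by \eqref{high} and Lemma \ref{energy}. So for small $\va$ there is a $j$ such that the solution with data $(F_j,0)$ satisfies
\begin{equation}\label{osc}
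\|(I-S_\va)(u_\va-\psi_j)\|\ge c\va\gamma^2 .
\end{equation}
This implies \eqref{fine-lower}.
\end{proof}

\begin{remark}\label{G-sharp}
The second coefficient in \eqref{fine} is optimal. For bounded $\lm$ it is comparable to the first one, so let $\lm$ be large. Suppose $\Omega$ coincides with $\{x_1>0\}$ near $0$. Take $A\xi=(2+\cos2\pi y_1)\sym\xi$, where $\sym\xi=\frac12(\xi+\xi^T)$. Let $F=0$ and $G=x_1e_1$, so that $v_\va=G$. For $\xi=e_1\otimes e_1$ we have $\chi^\lm\xi=X(y_1)e_1$ and $\Al\xi=m^2\xi$, where $1\le m^2\le3$ and
\[
\lm^2X'''=(2+\cos2\pi y_1)(1+X')-m^2 .
\]
By \eqref{chi}, $\lm^2X'''\to\cos2\pi y_1$ in $L^2(0,1)$, and so $\lm^2X'(0)\to-1/(4\pi^2)$, as $\lm\to\infty$.

Let $\varphi\ge0$ be a cut-off function near $0$ with $\varphi(0)=1$. Define $\wt F$ by requiring that
\[
\wt v_\va=\varphi(x)h(x_1)e_1\quad\text{in }\Omega,\qquad h(s)=s-\frac\kappa m\big(1-e^{-ms/\kappa}\big).
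\]
Since $\kappa^2h''''=m^2h''$, we have $\|\wt F\|\le C$. Put $\Xi=\va X(x_1/\va)e_1$ and $\Xi_*=(1-\theta_\va)\Xi$. As $\mathcal L_\va(G+\Xi)=0$,
\[
\langle z,\wt F\rangle=a(\Xi,\wt u_\va)=\langle\theta_\va\Xi,\wt F\rangle+a(\Xi_*,\wt u_\va).
\]
The last integral is over $\Omega_{2\va}$. On this set the energy norms of $\Xi_*$, $\wt\phi$, $\wt\omega$ and the $L^2$ norm of $\na\wt v_\va$ are $O(\va^{1/2}\gamma)$. Hence $\langle z,\wt F\rangle=a_M(\Xi_*,\wt v_\va)+O(\va\gamma^2)$, with $M=\Al$. On $\{x_1=0\}$ we have $\na\wt v_\va=0$, $\kappa\Delta\wt v_\va=m\varphi e_1$ and $\kappa^2\pa_1\Delta\wt v_\va=O(1)$. Green's formula now gives
\[
\langle z,\wt F\rangle=-\kappa mX'(0)\int_{\{x_1=0\}}\varphi+O(\va\gamma^2)\ge c\,\va^2/\kappa .
\]
\end{remark}

\section{Convergence rates}\label{s5}

\begin{proof}[\textbf{Proof of Theorem \ref{main-1}}]
Let $\mathcal D=\Al-\Ar$, and let $v_0$ solve \eqref{HP} with $\Al$ in place of $\Ar$. By Theorem \ref{main-2}, Lemma \ref{data} and the energy estimate,
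\[
\|u_\va-v_\va\|\le C\va N,\qquad\|v_\va-v_0\|\le C\kappa N,\qquad\|v_0-u_0\|\le C|\mathcal D|N .
\]
With Lemma \ref{matrix}, this proves \eqref{upper}.

Suppose $\dv A\ne0$. Let $\va,\kappa$ be small, and let constants depend on $A$. We bound the three sources of error by $\mathcal E=\mathcal E(\va,\kappa)$, one after another.

First take the data $(F_j,0)$ for which \eqref{osc} holds. By \eqref{besov} and Lemma \ref{layer},
\[
\|(I-S_\va)(\psi_j-u_0)\|\le C\va\|(I-S_\va)\na(\psi_j-u_0)\|\le C\va^{3/2}.
\]
Therefore
\begin{equation}\label{L1}
\va\gamma^2\le C(\mathcal E+\va^{3/2}).
\end{equation}

Next, write $V=R_\kappa^{\Al}$, $V_0=R_0^{\Al}$ and $U=R_0^{\Ar}$. By \eqref{fine} and \eqref{L1},
\[
\|V-U\|\le\mathcal E+C\va\gamma^2\le C(\mathcal E+\va^{3/2}).
\]
With $\psi_j,F_j$ as in \eqref{test}, put $\wt F_j=-\dv(\Ar\na\psi_j)$. Then $VF_j=U\wt F_j=\psi_j$, so for each $j$,
\[
\langle(U-V)F_j,\wt F_j\rangle=\langle F_j-\wt F_j,\psi_j\rangle=\kappa^2\|\Delta\varphi\|^2+\langle\mathcal D\na\psi_j,\na\psi_j\rangle .
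\]
Sum over $j$ and use \eqref{radial}. Since $\mathcal D$ is semidefinite,
\begin{equation}\label{L2}
|\mathcal D|\le C|\tr\mathcal D|\le C(\mathcal E+\va^{3/2}+\kappa^2).
\end{equation}

Finally, by Lemma \ref{sing} and \eqref{L2},
\begin{equation}\label{L3}
c\kappa\le\|V-V_0\|\le\|V-U\|+C|\mathcal D|\le C(\mathcal E+\va^{3/2}+\kappa^2).
\end{equation}
Since $\va\le4\va\gamma^2+\kappa$, the estimates \eqref{L1}--\eqref{L3} give
\[
\kappa+\va+|\mathcal D|\le C(\mathcal E+\va^{3/2}+\kappa^2).
\]
For small $\va$ and $\kappa$ the last two terms are absorbed by the left side, and \eqref{lower} follows from \eqref{mat-low}.
\end{proof}

\section{Proof of Theorems \ref{main-3} and \ref{main-4}}\label{s6}

In this section constants may depend on $A$.

\begin{proof}[\textbf{Proof of Theorem \ref{main-3}}]
(i) The first assertion follows from \eqref{fourier} by monotone convergence.

Let $A\in W^{1,p}_{\rm loc}$ with $p\ge d$ and $2<p<\infty$. Let $A_n$ be mollifications of $A$, and $\chi_n$ their correctors for $\lm=0$. Differentiating the cell problem gives
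\[
\|\na^2\chi_n\|_{L^2(Y)}\le C\big\||\na A_n|(1+|\na\chi_n|)\big\|_{L^2(Y)} .
\]
Write $\na A$ as the sum of a bounded function and a function with $L^p(Y)$ norm at most $\delta$. Since $H^1(Y)\subset L^{2p/(p-2)}(Y)$, the right side is at most $C\delta\|\na^2\chi_n\|_{L^2(Y)}+C_\delta$. So $\chi_n$ is bounded in $H^2_{\rm loc}$, and its weak limit $\chi^0$ belongs to $H^2_{\rm loc}$.

For the other exponents we use a radial construction, in the spirit of De Giorgi's example \cite{DG} and Hashin's coated spheres \cite{Hashin}. Work in the cell centered at $0$, with $r=|y|$ and $n=y/r$. Let $U,\Sigma$ be smooth positive functions of $r>0$ such that $(U\Sigma)'>0$, and $U=r$, $\Sigma=r^{d-1}$ for $r\ge1/4$. Set
\[
E=\na(Un)=U'\,n\otimes n+\frac Ur(I-n\otimes n),\qquad T=\frac{\Sigma}{r^{d-1}}\,n\otimes n+\frac{\Sigma'}{(d-1)r^{d-2}}(I-n\otimes n).
\]
For $r>0$ we have $\dv T=0$ and $T\cdot E=r^{1-d}(U\Sigma)'>0$. The tensor
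\[
A\xi=\sym\xi-\frac{E\cdot\xi}{|E|^2}E+\frac{T\cdot\xi}{T\cdot E}T
\]
has the symmetries in \eqref{econ}, is positive definite on symmetric matrices, and satisfies $AE=T$. It is constant for $r\ge1/4$, and we extend it periodically. In both choices below, $Un$, $E$ and $T$ are in $L^2$. Since a point has zero capacity, it follows that $\chi^0I=Un-y$ in the cell.

For the first choice let $0<s<2$, and take $U=r^{1+(s-d)/2}$ and $U\Sigma=r^s$ near $0$. There $E$ and $T$ are homogeneous of degree $(s-d)/2$, and $A$ is homogeneous of degree $0$. Thus $A$ satisfies \eqref{econ} and lies in $W^{1,p}_{\rm loc}$ for all $p<d$. However, for small $\lm$,
\[
\Theta_0(\lm)\ge c\int_{|y|<\lm}|E(y+\lm e_1)-E(y)|^2\,dy=c'\lm^s,\qquad c'>0 .
\]

For the case $d=p=2$, take $U=\Sigma=rL$ near $0$, where $L=\log(1/r)$. Then $E=LI-n\otimes n$ and $T=(L-1)I+n\otimes n$. The tensor $A$ is a smooth function of $(E/L,T/L)$, and this pair tends to $(I,I)$ as $r\to0$. So $A$ satisfies \eqref{econ} and $|\na A|\le C/(rL)$, which is square integrable near $0$. But $\na E\notin L^2$, so $\chi^0\notin H^2_{\rm loc}$.

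(ii) and (iii). The energy estimate for $\tau_h\chi^0-\chi^0$ gives $\|\tau_h\na\chi^0-\na\chi^0\|_{L^2(Y)}\le C\|\tau_hA-A\|_\infty$, which proves the bound in (ii). For the examples take $A\xi=\eta(y_1)\sym\xi$ with $1\le\eta\le3$, and let $\eta_*$ be the harmonic mean of $\eta$. Then
\[
\na\chi^0\xi=(\eta_*/\eta-1)\,q\otimes e_1,\qquad\text{where $q\in\R^d$ solves }\sym(q\otimes e_1)e_1=(\sym\xi)e_1 .
\]
Hence
\[
\Theta_0(\lm)\asymp\sup_{|h|\le\lm}\|\tau_h\eta-\eta\|^2_{L^2(0,1)}\asymp\sum_k\min(1,\lm^2k^2)|\widehat\eta(k)|^2 .
\]
A nonconstant step function gives $\Theta_0(\lm)\asymp\lm$. The $C^{0,s}$ function $\eta=2+c\sum_{j\ge1}2^{-js}\cos(2^{j+1}\pi y_1)$ gives $\Theta_0(\lm)\asymp\lm^{2s}$. Given $\vartheta$, choose increasing integers $k_j$ with $\vartheta(1/k_j)\le8^{-j}$. Then $\eta=2+\sum_{j\ge1}2^{-j}\cos(2\pi k_jy_1)$ is continuous and $\Theta_0(1/k_j)\ge c4^{-j}$.
\end{proof}

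\begin{lemma}\label{divfree}
Suppose $\Omega$ is $C^{1,1}$ and $\dv A=0$. Let $b=A-\overline A$. Then for $u\in H^2\cap H_0^1(\Omega;\R^d)$ and $\psi\in H^1_0(\Omega;\R^d)$,
\[
|\langle b^\va\na u,\na\psi\rangle|\le C\va\|u\|_{H^2(\Omega)}\|\na\psi\|,\qquad|\langle b^\va\na u,\na u\rangle|\le C\va^2\|u\|^2_{H^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
Regard $b_{ij}=(b_{ij}^{\alpha\beta})$ as a matrix. By symmetry, $\pa_ib_{ij}=0$ and $\pa_jb_{ij}=0$. Let $B_{ij}$ be the periodic solution with mean zero of $\Delta^2B_{ij}=b_{ij}$, and put
\[
W_{kilj}=\pa_k\pa_lB_{ij}-\pa_i\pa_lB_{kj}-\pa_k\pa_jB_{il}+\pa_i\pa_jB_{kl}.
\]
Then $W$ is skew in $(k,i)$ and in $(l,j)$, and $\pa_k\pa_lW_{kilj}=b_{ij}$. Since $b$ is bounded, $W\in C^1$ by elliptic regularity. Integrating by parts in $x_k$, first for $\psi\in C_0^\infty$, we get
\begin{equation}\label{ibp}
\langle b^\va\na u,\na\psi\rangle=-\va^2\int_\Omega\pa_l(W^\va_{kilj})\,\pa_k\pa_ju\cdot\pa_i\psi .
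\end{equation}
This gives the first estimate.

For the second, take $\psi=u$ and integrate by parts in $x_l$, as in \cite[Section 3.1]{Grisvard}. The right side of \eqref{ibp} becomes
\[
\va^2\int_\Omega W^\va_{kilj}\pa_k\pa_ju\cdot\pa_l\pa_iu-\frac{\va^2}2\int_{\pa\Omega}W^\va_{kilj}(\pa^\tau_{lj}\pa_ku)\cdot\pa_iu,
\]
where $n$ is the outer normal and $\pa^\tau_{lj}=n_l\pa_j-n_j\pa_l$. This identity holds for every $u\in C^\infty(\overline\Omega)$. It extends to $u\in H^2(\Omega)$, with a duality pairing on $\pa\Omega$, because the tangential derivative $\pa^\tau_{lj}$ maps $H^{1/2}(\pa\Omega)$ to $H^{-1/2}(\pa\Omega)$.

If $u=0$ on $\pa\Omega$, then $\pa_ku=n_k\pa_nu$ there, and $n$ is Lipschitz. As $W_{kilj}n_kn_i=0$, the term in which $\pa^\tau_{lj}$ falls on $\pa_nu$ vanishes. The boundary pairing is therefore bounded by $C\|\pa_nu\|^2_{L^2(\pa\Omega)}\le C\|u\|_{H^2(\Omega)}^2$.
\end{proof}

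\begin{proof}[\textbf{Proof of Theorem \ref{main-4}}]
By \eqref{spec}, $\Ar=\overline A$ for every $\rho$. If $A$ is constant, the result is Lemma \ref{sing}. Assume it is not, and write $T_\kappa=R_\kappa^{A^\va}$ and $R_\kappa=R_\kappa^{\overline A}$. Then $\mathcal E=\|T_\kappa-R_0\|$.

Let $u_0=R_0F$ and $z=T_0F-u_0$. Since $\Omega$ is $C^{1,1}$, $\|u_0\|_{H^2(\Omega)}\le C\|F\|$. For $\psi\in H_0^1$ we have $\langle A^\va\na z,\na\psi\rangle=-\langle b^\va\na u_0,\na\psi\rangle$. Lemma \ref{divfree} gives $\|\na z\|\le C\va\|F\|$, and then
\[
|\langle z,F\rangle|=|\langle b^\va\na u_0,\na(u_0+z)\rangle|\le C\va^2\|F\|^2 .
\]
By self-adjointness, $\|T_0-R_0\|\le C\va^2$. Next use \eqref{var} with $M=A^\va$ and $\psi=R_\kappa F$. By \eqref{sing-1} and the bound for $\na z$, we obtain $\|T_\kappa-T_0\|\le C(\kappa+\va^2)$. Lemma \ref{sing} also gives $\|T_\kappa-T_0\|\ge c\kappa$. Thus
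\[
c\kappa-C\va^2\le\mathcal E\le C(\kappa+\va^2),
\]
and it remains to prove that $\mathcal E\ge c\va^2$ when $\kappa\le\va$.

A tensor that is symmetric in $(i,\alpha)$ and skew in $(i,j)$ vanishes. Since $b\ne0$, it follows that $b_{ij}+b_{ji}\ne0$ for some $i,j$. So we can fix $u_0\in C_0^\infty(\Omega;\R^d)$ that equals a quadratic polynomial on a ball $B$, such that $b^\va_{ij}\pa_i\pa_ju_0=q^\va$ on $B$ with a periodic $q\ne0$. Take $F=-\dv(\overline A\na u_0)$. Then
\[
\mathcal L_\va(u_\va-u_0)=b_{ij}^\va\pa_i\pa_ju_0-\kappa^2\Delta^2u_0 .
\]
The right side is bounded in $L^2(\Omega)$, so $\|u_\va-u_0\|_\kappa^2\le C\|u_\va-u_0\|\le C\mathcal E$.

Choose a smooth periodic $q_1$ with $\int_Yq\cdot q_1>0$, and a nonzero $\varphi\in C_0^\infty(B)$ with $\varphi\ge0$. Test the equation with $\varphi q_1^\va$, for which $\|\varphi q_1^\va\|_\kappa\le C\va^{-1}$. For small $\va$ this gives
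\[
c\le\int\varphi\,(q\cdot q_1)^\va\le C\va^{-1}\|u_\va-u_0\|_\kappa\le C\va^{-1}\mathcal E^{1/2}.\qedhere
\]
\end{proof}

\end{document}
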